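\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\B}{\mathring{\mathcal B}}

\begin{document}

\title{\bf Harmonic measure on free products:\\
a short proof by comparison with hitting probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Mairesse and Math\'eus, the harmonic measure of a
transient nearest-neighbor random walk on a free product of finite
groups is the Markovian multiplicative measure attached to the unique
solution of the Traffic Equations. We give a short proof whose only
tool is the strong Markov property. The main simplification concerns
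uniqueness: each solution gives an upper bound on the hitting
probabilities, and the bound is an equality because total masses are
equal to one. No invariant measure, martingale or fixed point theorem
is needed. The argument also covers countable factors and free groups.
\end{abstract}

\textsl{AMS classification (2020):} Primary 60J10, 60B15;
Secondary 60J50, 20E06.

\section{Introduction}

A transient nearest-neighbor random walk on a free group, or on a free
product, converges to an infinite word. The law of this word, the
harmonic measure, has long been known to be Markovian, see
\cite{DyMa,woes86,SaSt,ledr}. Mairesse \cite{mair} showed, for a class
of groups containing the free products of finite groups, that the law
of the first letter determines the whole measure, and that this law is
the only solution of an explicit system, the {\em Traffic Equations}.
Mairesse and Math\'eus gave a second proof for free products
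\cite[Theorem 3.5]{MaMa}, and based their computations of drift and
entropy on the result. This is the theorem that we prove again here.

\medskip

The theorem has two halves. The first one describes the harmonic
measure. It can be read off from the fact that the walk must go through
the cut vertices of the Cayley graph. This idea is classical. It is put
forward in a very direct form by Kaimanovich \cite{kaim}, who treats
the free group and points out that his approach applies to the groups
of \cite{mair}; see also Bordenave and Dubail \cite{BoDu} for walks
with matrix weights. The second half says that the equations have no
other solution. In \cite{mair,MaMa}, and more recently in \cite{FoKa}
for the modular group, this is deduced from a deeper fact going back to
Furstenberg \cite{furs}: the boundary carries only one probability
measure which is invariant for the walk. The purpose of this note is to
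remove that step.

\medskip

{\em Section \ref{se-main}} - We rewrite the Traffic Equations as a
linear system on the group, of which the hitting probabilities are the
least solution. It follows that a solution of the Traffic Equations
gives each factor at least as much mass as the harmonic measure does.
Both have total mass one, and uniqueness follows. The resulting proof
of the whole theorem is self-contained. We then treat countable
factors, as in \cite[Theorem 3.10]{MaMa}, and free groups.

\medskip

{\em Section \ref{se-comp}} - We compare the proof with the earlier
ones. We also show that uniqueness of the invariant measure, an input
for those proofs, comes out of the same argument.

\section{Preliminaries}\label{se-prel}

\paragraph{Notations.}
We mostly follow \cite{MaMa}. For a non-negative function $x$ and a
subset $S$ of its domain, $x(S)$ stands for $\sum_{u\in S}x(u)$. The
group law is written $\ast$, and juxtaposition is reserved for the
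concatenation of words.

\subsection{Free products}

Let $G=\star_{i\in I}G_i$, where $2\leq |I|<\infty$ and the $G_i$ are
non-trivial finite groups. The {\em letters} are the elements of
$\Sigma=\sqcup_i\Sigma_i$, with $\Sigma_i=G_i\setminus\{1_{G_i}\}$. For
a letter $a$, let $\Sigma_a$ be the set $\Sigma_i$ containing it, and
let
\[
N(a)=\Sigma\setminus\Sigma_a
\]
be the set of letters allowed to come next. We identify $G$ with the
set $L$ of words $u_1\cdots u_k$ such that $u_{j+1}\in N(u_j)$ for all
$j<k$. The unit is the empty word $1$, and $|g|$ is the length of $g$.
Multiplying a word on the right by a letter either appends a letter, or
erases the last letter, or replaces the last letter by another one from
the same factor.

Let $L^\infty$ be the set of infinite words with all their prefixes in
$L$. For $g\in L$, the {\em cylinder} $[g]$ is the set of words of
$L^\infty$ beginning with $g$. A probability measure on $L^\infty$ is
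determined by its values on cylinders.

\subsection{Random walks and harmonic measure}\label{sse-walk}

Let $\mu$ be a probability measure on $\Sigma$ whose support generates
$G$ as a semigroup. The random walk $(G,\mu)$ is the sequence $(X_n)_n$
which starts at $X_0=1$ and is multiplied on the right, at each step,
by an independent letter of law $\mu$. We assume that it is transient.

There are finitely many words of each length, so $|X_n|\to\infty$ a.s.
While the length stays above $k$, the first $k$ letters do not change.
Hence $X_n$ converges a.s., letter by letter, to a word
$X_\infty\in L^\infty$. Its law $\mu^\infty$ is the {\em harmonic
measure}. For $a\in\Sigma$ and $g\in G$, set
\[
r(a)=\mu^\infty[a],\qquad \tau_g=\inf\{n\geq 0\mid X_n=g\},\qquad
q(g)=P\{\tau_g<\infty\}\:.
\]
Thus $r(\Sigma)=1$ and $q(1)=1$. By the assumption on the support,
$q(g)>0$ for all $g$.

\section{The Traffic Equations Determine the Harmonic Measure}
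\label{se-main}

Let $\B$ be the set of probability vectors on $\Sigma$ with all entries
positive. The {\em Markovian multiplicative measure} $\nu_x$ associated
with $x\in\B$ is the law of the Markov chain on $\Sigma$ which has
initial distribution $x$ and moves from $u$ to $v\in N(u)$ with
probability $x(v)/x(N(u))$. Define $f_x:G\to(0,\infty)$ by
\[
f_x(1)=1,\qquad f_x(u_1\cdots u_k)=\prod_{j=1}^k\frac{x(u_j)}{x(N(u_j))}\:.
\]
With this notation, $\nu_x$ is given by
\begin{equation}\label{eq-mult}
\nu_x[ga]=f_x(g)\,x(a)\qquad (a\in\Sigma,\ ga\in L)\:.
\end{equation}

\begin{definition}[Traffic Equations \cite{mair,MaMa}]
A vector $x\in\B$ solves the {\em Traffic Equations} if, for every
$a\in\Sigma$,
\begin{equation}\label{eq-traffic}
x(a)=\mu(a)\,x(N(a))
+\sum_{\substack{u,v\in\Sigma\\ u\ast v=a}}\mu(u)\,x(v)
+\sum_{u\in N(a)}\mu(u^{-1})\,\frac{x(u)}{x(N(u))}\,x(a)\:.
\end{equation}
\end{definition}

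We relate \eqref{eq-traffic} to the following linear system, in which
the unknown is a function $f:G\to[0,\infty)$:
\begin{equation}\label{eq-lin}
f(g)=\sum_{u\in\Sigma}\mu(u)\,f(u^{-1}\ast g)\qquad
\text{for all } g\neq 1\:.
\end{equation}

\begin{lemma}\label{le-lin}
A vector $x\in\B$ solves \eqref{eq-traffic} if and only if $f_x$ solves
\eqref{eq-lin}.
\end{lemma}

\begin{proof}
For two letters $u$ and $a$, exactly one of the following cases occurs:
\[
u^{-1}\ast a=\begin{cases}
1 & \text{if } u=a,\\
v & \text{if } u\ast v=a \text{ with } v\in\Sigma,
    \text{ and then } N(v)=N(a),\\
u^{-1}a & \text{if } u^{-1}\in N(a).
\end{cases}
\]
Write \eqref{eq-lin} for $f_x$ at $g=a$ and multiply by $x(N(a))$. The
three cases give the three terms of \eqref{eq-traffic}, after changing
$u$ into $u^{-1}$ in the last one. For a longer word $g=aw$, the same
list shows that $u^{-1}\ast g$ is the concatenation of $u^{-1}\ast a$
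and $w$. So the equation at $aw$ is the equation at $a$ multiplied by
$f_x(w)$.
\end{proof}

The next lemma is the textbook characterization of hitting
probabilities, see \cite[Theorem 1.3.2]{norr}.

\begin{lemma}\label{le-min}
The function $q$ solves \eqref{eq-lin}, and every non-negative solution
$f$ satisfies $f\geq f(1)\,q$.
\end{lemma}

\begin{proof}
Set $q_n(g)=P\{\tau_g\leq n\}$, so that $q_n(1)=1$. For $g\neq 1$, we
have $q_0(g)=0$ and, conditioning on the first step,
$q_{n+1}(g)=\sum_u\mu(u)\,q_n(u^{-1}\ast g)$. By induction,
$f\geq f(1)\,q_n$ for all $n$. Both claims follow since
$q_n\uparrow q$.
\end{proof}

\begin{theorem}[{\cite{mair}, \cite[Theorem 3.5]{MaMa}}]\label{th-main}
Let $G$ be a free product of finitely many, and at least two,
non-trivial finite groups. Let $\mu$ be a probability measure on
$\Sigma$ whose support generates $G$ as a semigroup, and suppose that
the walk $(G,\mu)$ is transient. Then the Traffic Equations have
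exactly one solution in $\B$, namely $r$, and $\mu^\infty=\nu_r$.
\end{theorem}

Step 1 below is the known cut vertex argument, compare
\cite[Introduction, \S 3]{kaim}. Step 2 is where we depart from the
earlier proofs.

\begin{proof}
{\em Step 1: the harmonic measure.}
Let $ga\in L$ with $a\in\Sigma$. If $X_\infty\in[ga]$, then the walk
visits $g$: it is there at the last time when $|X_n|\leq|g|$. Given
$\tau_g<\infty$, the sequence $(g^{-1}\ast X_{\tau_g+n})_n$ is a copy
of the walk, by the strong Markov property. Moreover, a word $h$ begins
with $ga$ if and only if $g^{-1}\ast h$ begins with $a$. This proves
the first equality in
\begin{equation}\label{eq-cut}
\mu^\infty[ga]\;=\;q(g)\,r(a)\;=\;q(ga)\,r(N(a))\:.
\end{equation}
The second one follows by applying the first to the cylinders $[gab]$,
$b\in N(a)$, which partition $[ga]$. For $g=1$, we get
\begin{equation}\label{eq-r}
r(a)=q(a)\,r(N(a))\qquad (a\in\Sigma)\:.
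\end{equation}
If $r$ vanished on $\Sigma\setminus\Sigma_i$, then by \eqref{eq-r} it
would vanish on $\Sigma_i$ as well, which is absurd. So $r(N(a))>0$ for
all $a$, and $r\in\B$ by \eqref{eq-r}. Now \eqref{eq-cut} reads
$q(ga)=q(g)f_r(a)$, whence $q=f_r$. Comparing \eqref{eq-cut} with
\eqref{eq-mult} gives $\mu^\infty=\nu_r$. By Lemmas \ref{le-min} and
\ref{le-lin}, $r$ solves the Traffic Equations.

\medskip

{\em Step 2: uniqueness.}
Let $x\in\B$ be any solution. The two lemmas give $f_x\geq q$, and in
particular
\begin{equation}\label{eq-x}
x(a)\geq q(a)\,x(N(a))\qquad (a\in\Sigma)\:.
\end{equation}
Summing over $\Sigma_i$ gives
$x(\Sigma_i)\geq q(\Sigma_i)(1-x(\Sigma_i))$, and by \eqref{eq-r} the
same holds for $r$ with equality. Hence
\begin{equation}\label{eq-block}
x(\Sigma_i)\;\geq\;\frac{q(\Sigma_i)}{1+q(\Sigma_i)}\;=\;r(\Sigma_i)
\qquad (i\in I)\:.
\end{equation}
Since $x$ and $r$ have total mass one, $x(\Sigma_i)=r(\Sigma_i)$ for
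all $i$. Then \eqref{eq-x} becomes $x(a)\geq q(a)\,r(N(a))=r(a)$ for
all $a$. Comparing total masses once more, we get $x=r$.
\end{proof}

From \eqref{eq-r} and the equality in \eqref{eq-block}, we also recover
the following formulas of \cite{MaMa}.

\begin{corollary}\label{co-q}
In the setting of Theorem \ref{th-main}, we have $q(a)=r(a)/r(N(a))$
for every letter $a$, and
\begin{equation}\label{eq-cons}
\sum_{i\in I}\frac{q(\Sigma_i)}{1+q(\Sigma_i)}=1\:.
\end{equation}
\end{corollary}

\paragraph{Countable factors.}
The theorem is extended in \cite[Theorem 3.10]{MaMa} to finitely many
countable factors, with the help of generating series. These are not
needed here, and the family of factors may be infinite too.

\begin{theorem}\label{th-count}
Theorem \ref{th-main} and Corollary \ref{co-q} hold when $I$ and the
groups $G_i$ are finite or countable.
\end{theorem}

\begin{proof}
All the sums above have non-negative terms. The numbers $q(\Sigma_i)$
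are finite, since Step 1 gives
$q(\Sigma_i)=r(\Sigma_i)/r(\Sigma\setminus\Sigma_i)$ with a positive
denominator. So the proof stands as written, once we know that
$X_\infty$ exists. Convergence on free products is standard, see for
instance \cite{gilc}; here is a proof.

The factor containing the first letter of $X_n$ cannot change without a
visit to $1$. By transience, there is therefore an index $j$ such that,
with some probability $p>0$, all the $X_n$, $n\geq1$, begin with a
letter of $\Sigma_j$. Choose $c\notin\Sigma_j$ with $\mu(c)>0$. With
probability at least $\mu(c)p$, all the $X_n$, $n\geq 1$, begin with
$c$. Thus, for every $i$, the walk avoids $G_i$ at all times $n\geq 1$
with probability at least $\mu(c)p$. By the strong Markov property,
a.s.\ each of the countably many cosets $g\ast G_i$ is visited finitely
often.

Suppose that $X_n$ begins with a given word $g$ for all large $n$, as
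is the case for $g=1$. Eventually $X_n\neq g$. From then on, the letter
following $g$ stays in one set $\Sigma_i$, and it can change only when
$X_n\in g\ast G_i$. So this letter is eventually constant. By
induction, $X_n$ converges to an infinite word.
\end{proof}

\paragraph{Free groups.}
Take $I$ finite again, and let each factor be either finite or infinite
cyclic. For an infinite cyclic factor with generator $t$, use only the
letters $\Sigma_i=\{t,t^{-1}\}$, and set
$N(a)=\Sigma\setminus\{a^{-1}\}$ for $a\in\Sigma_i$. Define $L$,
$\nu_x$, $f_x$ and \eqref{eq-traffic} from $N$ as before. This setting
is covered by \cite{mair}, and it contains the free groups with their
usual generators.

\begin{proposition}\label{pr-free}
Theorem \ref{th-main} holds in this setting.
\end{proposition}

\begin{proof}
Section \ref{sse-walk}, the two lemmas, and the derivations of
\eqref{eq-cut}, \eqref{eq-r} and \eqref{eq-x} are unchanged. It remains
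to see that $r\in\B$, and that \eqref{eq-x} forces $x=r$. We use the
usual argument of Perron--Frobenius theory. Let $z\geq0$ satisfy
$z(a)\geq q(a)\,z(N(a))$ for all $a$. If $z$ vanishes at a letter $a$,
it vanishes on $N(a)\supset\Sigma\setminus\Sigma_a$, and then, for the
same reason, everywhere. Taking $z=r$ shows that $r\in\B$. Taking
$z=x-\lambda r$ with $\lambda=\min_a x(a)/r(a)$ shows that
$x=\lambda r$, so that $x=r$.
\end{proof}

\section{Comparison with Other Proofs}\label{se-comp}

In \cite{mair}, a solution of the Traffic Equations is produced by a
fixed point theorem. In \cite{MaMa}, it is built from $q$, which
requires establishing \eqref{eq-cons} beforehand by a computation. When
one starts from the harmonic measure, \eqref{eq-cons} only says that
$r$ has mass one. This is already the point of view of \cite{kaim},
where it is expressed with Radon--Nikodym cocycles, and \eqref{eq-r}
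appears there and, in matrix form, in \cite{BoDu}. We claim no new idea
for Step 1.

\medskip

For uniqueness, the case of the free group can be handled by an
analytic study of the equations for $q$, see \cite[Theorem 2]{DyMa} and
\cite[Lemma 2.2]{ledr}. For free products, the proofs of
\cite{mair,MaMa} and \cite[Theorem 2.13]{FoKa} use the action of $G$ on
$L^\infty$ by left multiplication. A probability measure $\nu$ on
$L^\infty$ is {\em $\mu$-invariant} if
$\nu(A)=\sum_u\mu(u)\,\nu(u^{-1}\cdot A)$ for all Borel sets $A$. One
checks that each solution gives rise to a $\mu$-invariant measure, and
then appeals to the uniqueness of such a measure
\cite[Proposition 2.1]{MaMa}. The standard proof of this last fact
combines martingale convergence for the measures $X_n\cdot\nu$ with a
contraction property of the action, see \cite{furs,ledr}.

Lemma \ref{le-lin} is the counterpart of the invariance check; a
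related reformulation, as harmonicity of a cocycle, is used in
\cite{FoKa,kaim}. The uniqueness theorem is replaced by the induction
of Lemma \ref{le-min} and the inequality \eqref{eq-block}. To our
knowledge, this way of proving uniqueness for the Traffic Equations is
new. It also proves the theorem that it replaces.

\begin{proposition}
In the setting of Theorem \ref{th-main} or Theorem \ref{th-count},
every $\mu$-invariant probability measure $\nu$ on $L^\infty$ is equal
to $\mu^\infty$.
\end{proposition}

\begin{proof}
Set $x(b)=\nu[b]$ for $b\in\Sigma$. By invariance, the function
$g\mapsto\nu(g\cdot[b])$ solves \eqref{eq-lin}. If $gb\in L$, then
$g\cdot[b]=[gb]$, and Lemma \ref{le-min} gives
$\nu[gb]\geq q(g)\,x(b)$. Taking $g=a$ and summing over $b\in N(a)$, we
obtain \eqref{eq-x}. The rest of Step 2 applies to any probability
vector satisfying \eqref{eq-x}, so $x=r$. By \eqref{eq-cut}, we now
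have $\nu[gb]\geq\mu^\infty[gb]$ whenever $gb\in L$. The cylinders of a
given length partition $L^\infty$, so all these inequalities are
equalities.
\end{proof}

\end{document}
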